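# A short proof that monotonicity implies uniqueness of large solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin, Dupaigne and Goubet proved that the problem $\Delta u=f(u)$ in $\Omega$, $u=+\infty$ on $\partial\Omega$, with $f$ nondecreasing and satisfying the Keller–Osserman condition, has a unique solution in two cases: $\Omega$ is a ball, or $\Omega$ is a mean-convex $C^3$ domain and $\sqrt F$ is eventually convex, where $F'=f$. We give one short proof of both results. The uniqueness argument uses only Lagrange multipliers and the weak maximum principle. It needs neither convexity hypothesis, so it also proves uniqueness for every such $f$ on every bounded $C^3$ domain, which they left open.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded domain. Throughout, $f:\mathbb R\to\mathbb R$ is nondecreasing and $f(t_0)>0$ for some $t_0$. A *large solution* is a function $u\in C^2(\Omega)$ such that
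$$
\Delta u=f(u)\ \text{ in }\Omega,\qquad u(x)\to+\infty\ \text{ as }x\to\partial\Omega. \tag{1}
$$
For $f\in C^1$ and smooth $\Omega$, existence goes back to Keller [8] and Osserman [13], under the condition
$$
\int^{\infty}\frac{dt}{\sqrt{F(t)}}<\infty,\qquad F(t)=\int_{t_0}^t f(s)\,ds. \tag{KO}
$$

### Previous results

For $f\in C^1$ satisfying (KO), Costin, Dupaigne and Goubet [4, Theorems 1.2 and 1.3] proved that (1) has exactly one solution in each of these cases:

* **(A)** $\Omega$ is a ball. This had been proved earlier by Costin and Dupaigne [3].
* **(B)** $\partial\Omega$ is $C^3$ with nonnegative mean curvature, and $\sqrt F$ is convex near $+\infty$.

Their proof of (A) reduces to the radial minimal and maximal solutions and compares them through a series of ODE estimates. Their proof of (B) uses approximating Dirichlet problems, a gradient bound from the Payne–Stakgold $P$-function, a change of unknown, and the strong maximum principle.

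There is a second route to (B). Kim [9] observes that eventual convexity of $\sqrt F$ makes $f$ superadditive up to a constant. The method of Marcus and Véron [12], developed by López-Gómez, Maire and Véron [10, 11], then applies without a curvature assumption. In that method one translates a solution locally and adds a solution of an auxiliary singular boundary value problem. It allows rougher boundaries than we do, but it needs extra structure on $f$ and does not give (A).

Kim [9] also proves uniqueness under other structural conditions on $f$, and extends (B) to nonsmooth convex domains. Whether monotonicity alone suffices on smooth domains was asked in [4]. In [9] (August 2026) it is reported as open even for ellipsoids.

### What is new

**Theorem.** *Let $\Omega\subset\mathbb R^N$ be a bounded domain with $C^3$ boundary. Let $f$ be nondecreasing, with $f(t_0)>0$ for some $t_0$. Then (1) has at most one solution. If also $f\in C^1$ and (KO) holds, it has exactly one.*

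The theorem contains both (A) and (B). The uniqueness proof consists of a computation with the distance function (Section 2) and a second-derivative test (Section 3). It constructs no auxiliary solutions and uses no gradient estimate, blow-up rate or elliptic regularity. The function $F$ does not appear in it. For completeness, Section 4 recalls the classical existence proof.

The idea is to compare two solutions at different points $x$ and $y$. Among the pairs where the comparison fails, we maximize an explicit function $\Phi(x,y)$ that depends only on $\Omega$. The directions used in the second-derivative test then also depend only on $\Omega$, so we need no estimates for the solutions.

Doubling the variables is standard in the theory of viscosity solutions [5], and choosing an extremal pair is in the spirit of the sliding method [1]. Testing a two-point function along a rotated and dilated frame is an idea found in Caffarelli [2] and Rosay–Rudin [14]; see also Weinkove [16].

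## 2. A calculus lemma

Put
$$
d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Omega_\delta=\{x\in\Omega: d(x)<\delta\},\qquad \nu=\nabla d .
$$
Since $\partial\Omega$ is $C^3$, the signed distance is $C^3$ near $\partial\Omega$ [7, §14.6]. Thus, in a fixed thin collar, $|\nu|=1$, and $\nu$ and $\Delta d$ are bounded and Lipschitz. For $x,y\in\overline\Omega$ define
$$
g(x)=\sqrt{2d(x)},\qquad \Phi(x,y)=g(x)-g(y)-|x-y|.
$$
For small $\delta$ we have, in $\Omega_\delta$,
$$
g<\frac12,\qquad \nabla g=\frac{\nu}{g},\qquad \Delta g=\frac{g^2\Delta d-1}{g^3}<0. \tag{2}
$$

**Lemma.** *Let $\delta$ be small enough, depending only on $\Omega$. Let $x,y\in\Omega_\delta$ satisfy $\Phi(x,y)>0$. Then $\nabla\Phi(x,y)\ne0$. Moreover, there are numbers $\alpha\ge\beta>0$ and orthonormal bases $(e_i)$, $(e_i')$ of $\mathbb R^N$ such that the vectors $\zeta_i=(\alpha e_i,\beta e_i')\in\mathbb R^{2N}$ satisfy, at $(x,y)$,*
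$$
\nabla\Phi\cdot\zeta_i=0\quad(1\le i\le N),\qquad \sum_{i=1}^N\nabla^2\Phi(\zeta_i,\zeta_i)\ge0 .
$$

*Proof.* Below, $C$ denotes constants depending only on $\Omega$. Write
$$
a=g(x),\qquad b=g(y),\qquad r=|x-y|,\qquad \sigma=\frac1b-\frac1a .
$$
Since $\Phi(x,y)>0$ and $d=g^2/2$ is $1$-Lipschitz,
$$
0<\frac{a^2-b^2}{2}\le r<a-b=ab\,\sigma. \tag{3}
$$
With $\omega=(x-y)/r$, we have $\nabla\Phi=(p,-q)$, where
$$
p=\frac{\nu(x)}a-\omega,\qquad q=\frac{\nu(y)}b-\omega .
$$

*The numbers.* Since $b<a<\frac12$, we have $|p|\ge\frac1{2a}$ and $|q|\ge\frac1{2b}$. In particular $\nabla\Phi\neq0$. Set
$$
\alpha=1/|p|\le2a,\qquad \beta=1/|q|\le 2b .
$$
By (3), for small $\delta$,
$$
|q-p|=\Big|\sigma\nu(y)+\frac{\nu(y)-\nu(x)}a\Big|\le\sigma+Cb\,\sigma\le2\sigma .
$$
Hence
$$
|q|^2-|p|^2=\frac1{b^2}-\frac1{a^2}-2\omega\cdot(q-p)\ge\sigma\Big(\frac1a+\frac1b-4\Big)\ge0,
$$
so $\alpha\ge\beta$.

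*The bases.* Let $\theta$ be the angle between the unit vectors $\alpha p$ and $\beta q$. Let $R$ be the rotation through $\theta$, in a plane containing them, that takes $\alpha p$ to $\beta q$ and fixes the orthogonal complement of the plane. (If $N=1$, take $R=\cos\theta=\pm1$.) Take any orthonormal basis $(e_i)$ and put $e_i'=Re_i$. Then
$$
\nabla\Phi\cdot\zeta_i=\alpha p\cdot e_i-\beta q\cdot Re_i=0 .
$$
Also $e_i\cdot e_i'\ge\cos\theta$, so
$$
|\alpha e_i-\beta e_i'|\le\big(\alpha^2+\beta^2-2\alpha\beta\cos\theta\big)^{1/2}=\alpha\beta\,|p-q|\le8(a-b). \tag{4}
$$

*The second derivatives.* The Hessian of $z\mapsto|z|$ is at most $I/|z|$. Therefore
$$
\sum_i\nabla^2\Phi(\zeta_i,\zeta_i)\ge\alpha^2\Delta g(x)-\beta^2\Delta g(y)-\frac1r\sum_i|\alpha e_i-\beta e_i'|^2. \tag{5}
$$
By (3) and (4),
$$
\frac1r\sum_i|\alpha e_i-\beta e_i'|^2\le128N\,\frac{a-b}{a+b}\le128N\,b\,\sigma .
$$
By (2) and the identity $|\nu-t\omega|^2=1-2t\,\omega\cdot\nu+t^2$,
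$$
\alpha^2\Delta g(x)=\frac{a^2\Delta d(x)-1}{a\,|\nu(x)-a\omega|^2}=-\frac1a+\Psi(x,a),
\qquad
\Psi(z,t):=\frac{t+t\,\Delta d(z)-2\omega\cdot\nu(z)}{|\nu(z)-t\omega|^2}.
$$
Likewise $\beta^2\Delta g(y)=-\frac1b+\Psi(y,b)$, with the same $\omega$. For $0\le t\le\frac12$ the denominator of $\Psi$ is at least $\frac14$, so $\Psi$ is Lipschitz in $(z,t)$, uniformly in the unit vector $\omega$. By (3),
$$
|\Psi(x,a)-\Psi(y,b)|\le C(r+a-b)\le Cb\,\sigma .
$$
The right side of (5) is therefore at least $\sigma(1-Cb)$. Since $b<\sqrt{2\delta}$, this is positive for small $\delta$. ∎

## 3. Uniqueness

Let $u$ and $v$ solve (1). Fix $\delta$ so small that (2) and the Lemma hold, and that $v\ge t_0$ on
$$
E=\{x\in\Omega:d(x)\le\delta\}.
$$
Then fix $K>0$ so large that $u-Kg<t_0$ on the compact set $\{x\in\Omega: d(x)=\delta\}$. We claim that
$$
u-v\le Kg\quad\text{in }\Omega_\delta. \tag{6}
$$

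The claim implies uniqueness. Indeed, for each $\varepsilon>0$ it shows that the open set $\{u-v>\varepsilon\}$ has compact closure in $\Omega$. In this set $\Delta(u-v)=f(u)-f(v)\ge0$, and on its boundary $u-v=\varepsilon$. By the weak maximum principle the set is empty. Thus $u\le v$, and by symmetry $u=v$.

To prove (6), define
$$
W(x,y)=u(x)-Kg(x)-v(y),\qquad
m=\sup\{\Phi(x,y):\ x,y\in E,\ W(x,y)\ge0\}.
$$
Suppose that (6) fails at $x_0\in\Omega_\delta$, so that $W(x_0,x_0)>0$. For $y=x_0-t\nu(x_0)$ with small $t>0$, we have $W(x_0,y)>0$ and
$$
\Phi(x_0,y)=t\Big(\frac1{g(x_0)}-1\Big)+o(t)>0 .
$$
Hence $m>0$.

**Step 1: the supremum is attained in $\Omega_\delta\times\Omega_\delta$.** Take a maximizing sequence $(x_k,y_k)$ converging to some $(x,y)\in\overline E\times\overline E$. Then $\Phi(x,y)=m>0$, so $d(x)>d(y)\ge0$. In particular $x\in\Omega$.

Since $v(y_k)\le u(x_k)\to u(x)$ and $v$ blows up at $\partial\Omega$, we also have $y\in\Omega$. By continuity $W(x,y)\ge0$. The choice of $K$ now excludes $d(x)=\delta$. Thus $0<d(y)<d(x)<\delta$.

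**Step 2: the second-derivative test.** Apply the Lemma at $(x,y)$. By the definition of $m$, we have $W<0$ at every point of $E\times E$ where $\Phi>m$. Since $\nabla\Phi(x,y)\neq0$, continuity gives $W\le0$ on $\{\Phi\ge m\}$ near $(x,y)$. So $(x,y)$ is a local maximum of $W$ subject to $\Phi\ge m$.

Hence there is a Lagrange multiplier $\mu\ge0$ with $\nabla(W+\mu\Phi)=0$ at $(x,y)$. The restriction of $W+\mu\Phi$ to the hypersurface $\{\Phi=m\}$ has a local maximum at this critical point. So the Hessian of $W+\mu\Phi$ there is nonpositive on vectors tangent to the hypersurface. The vectors $\zeta_i$ are tangent, and the Lemma gives
$$
\sum_i\nabla^2W(\zeta_i,\zeta_i)\le-\mu\sum_i\nabla^2\Phi(\zeta_i,\zeta_i)\le0 .
$$

On the other hand, $W(x,y)\ge0$ gives $u(x)\ge v(y)\ge t_0$, so $f(u(x))\ge f(v(y))>0$. Since $\alpha\ge\beta$ and $\Delta g<0$,
$$
\sum_i\nabla^2W(\zeta_i,\zeta_i)=\alpha^2f(u(x))-\beta^2f(v(y))-K\alpha^2\Delta g(x)>0 .
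$$
This contradiction proves (6), and with it uniqueness. ∎

## 4. Existence

This is the classical argument of [8, 13]. Assume $f\in C^1$ and (KO).

Let $\tau\ge0$ solve $-\Delta\tau=1$ in $\Omega$, $\tau=0$ on $\partial\Omega$. For each integer $k\ge t_0$, the functions $k-f(k)\tau\le k$ are a subsolution and a supersolution of
$$
\Delta u_k=f(u_k)\ \text{ in }\Omega,\qquad u_k=k\ \text{ on }\partial\Omega .
$$
For $f\in C^1$, a classical solution lies between any such ordered pair ([15]; see also [6, §9.3]). By comparison, $u_k\le u_{k+1}$.

To bound this sequence, take $T\ge t_0$ and let $\phi$ solve $N\phi''=f(\phi)$ with $\phi(0)=T$ and $\phi'(0)=0$. For $\rho\ge0$ the function $\phi''(\rho)$ is nondecreasing, so $\phi'(\rho)\le\rho\,\phi''(\rho)$. Hence $w(x)=\phi(|x-x_0|)$ satisfies $\Delta w\le f(w)$. It blows up at the radius
$$
\rho_T=\sqrt{\frac N2}\int_0^\infty\frac{ds}{\sqrt{F(T+s)-F(T)}} .
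$$
We have $F(T+s)-F(T)\ge\max\{F(t_0+s),\,sf(T)\}$. By (KO) and $f(t_0)>0$, the function $F(t_0+s)^{-1/2}$ is integrable on $(0,\infty)$, and $f(T)\to\infty$ as $T\to\infty$. Dominated convergence gives $\rho_T\to0$.

Comparison with $w$ yields $u_k(x_0)\le T$ whenever $d(x_0)>\rho_T$. So $(u_k)$ is locally bounded. By interior elliptic estimates, its limit $u$ belongs to $C^2(\Omega)$ and solves $\Delta u=f(u)$. Since $u\ge u_k$ for every $k$, we have $u\to+\infty$ at $\partial\Omega$. This completes the proof of the Theorem. ∎

## References

1. H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.
2. L. Caffarelli, *A Harnack inequality approach to the regularity of free boundaries. Part I*, Rev. Mat. Iberoamericana 3 (1987), 139–162.
3. O. Costin, L. Dupaigne, *Boundary blow-up solutions in the unit ball: asymptotics, uniqueness and symmetry*, J. Differential Equations 249 (2010), 931–964.
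4. O. Costin, L. Dupaigne, O. Goubet, *Uniqueness of large solutions*, J. Math. Anal. Appl. 395 (2012), 806–812; arXiv:1202.2217.
5. M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.
6. L. C. Evans, *Partial Differential Equations*, American Mathematical Society, 1998.
7. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
8. J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.
9. S. Kim, *Boundary blow-up solutions: gradient asymptotics and uniqueness*, arXiv:2608.17186 (2026).
10. J. López-Gómez, L. Maire, *Uniqueness of large positive solutions*, Z. Angew. Math. Phys. 68 (2017).
11. J. López-Gómez, L. Maire, L. Véron, *General uniqueness results for large solutions*, Z. Angew. Math. Phys. 71 (2020); arXiv:1912.10861.
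12. M. Marcus, L. Véron, *Existence and uniqueness results for large solutions of general nonlinear elliptic equations*, J. Evol. Equ. 3 (2003), 637–652.
13. R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.
14. J.-P. Rosay, W. Rudin, *A maximum principle for sums of subharmonic functions, and the convexity of level sets*, Michigan Math. J. 36 (1989), 95–111.
15. D. H. Sattinger, *Monotone methods in nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 21 (1972), 979–1000.
16. B. Weinkove, *Convexity of level sets and a two-point function*, arXiv:1701.05820 (2017).
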